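\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PID}{\mathbb{P}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\eword}{\varepsilon}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}

\title{A Short Proof that Weighted Automata over\\
Principal Ideal Domains Can Be Learned}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Van Heerdt, Kupke, Rot and Silva proved that a weighted version of Angluin's
\LStar\ algorithm learns every weighted automaton over an effective principal
ideal domain $\PID$. We give a short proof from first principles: if the target
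has $n$ states, then every update of the observation table strictly enlarges one
of two submodules of $\PID^n$. No progress measure, rank theory or matrix normal
form is needed.
\end{abstract}

\section{Introduction}

Angluin's \LStar\ algorithm~\cite{angluin} infers a finite automaton by
questioning a teacher, and it underlies much of the model learning done in
verification~\cite{vaandrager}. It terminates because each round adds a state
and the minimal automaton has only finitely many. For weighted finite automata
(WFAs) over a field, dimension plays the part of the number of
states~\cite{bv,beimel}.

Over a ring such as $\Z$ this count is not enough, since a module can grow while
its rank stays the same. Van Heerdt, Kupke, Rot and Silva~\cite{hkrs} showed that
a weighted \LStar\ can nevertheless be implemented, and terminates, over every
principal ideal domain (PID) with computable operations and effective
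factorisation. Their proof combines a chain condition on the Hankel matrix with a
progress measure on tables. It draws on the freeness of finitely generated
torsion-free modules, a theorem on surjective endomorphisms~\cite{orzech}, an
analysis of counterexamples for automata over a monad~\cite{hss}, and the Smith
normal form. Termination has since been extended to more semirings~\cite{bls}.

In this paper we prove the theorem of~\cite{hkrs}, for the same algorithm and
under the same hypotheses, without any of those tools. We contribute the
following.
\begin{enumerate}
\item Over any semiring, we show that each update of the table enlarges a span
of forward vectors or a span of backward vectors of the target. The ascending
chain condition then gives termination at once (Section~\ref{sec:algo}).
\item We give a short proof of the companion result of~\cite{hkrs} that the
algorithm can diverge over the natural numbers (Section~\ref{sec:naturals}).
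\item Over a PID, we check the chain condition and solve the learner's linear
systems using a single test for being a unit. This completes the proof of the
main theorem (Section~\ref{sec:pids}).
\end{enumerate}
Section~\ref{sec:overview} first presents the argument on an example.

\section{Overview of the Proof}\label{sec:overview}

The learner wants to identify a function $\lang \colon A^* \to \PID$. It keeps a
table of the values $\lang(se)$, for $s$ in a set $S$ of row labels and $e$ in a
set $E$ of column labels. It adds a row when some one-letter extension of a word
in $S$ has a row that is not a linear combination of the present ones. If there
is no such \emph{defect}, it proposes an automaton, and it adds to $E$ all
suffixes of any counterexample that it receives.

We measure progress in the target automaton. If the target has $n$ states, then
$\lang(uv) = x_u y_v$, where the row vector $x_u \in \PID^n$ lists the weights
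reached after reading $u$, and the column vector $y_v \in \PID^n$ lists the
weights that the states give to $v$. Let $X$ be spanned by the $x_s$ with
$s \in S$, and $Y$ by the $y_e$ with $e \in E$. We will see that
\begin{center}
\emph{a defect enlarges $X$, and a counterexample enlarges $Y$.}
\end{center}
A submodule of $\PID^n$ cannot be enlarged forever, so the learner stops.

\subsection{Example: Two Spans over the Integers}

Take the running example $\lang(a^j) = 2^j - 1$ of~\cite{hkrs}. It is accepted by
the two-state WFA with initial vector, transition matrix and output vector
\begin{equation}\label{eq:example}
\begin{pmatrix} 1 & 0 \end{pmatrix}, \qquad
\begin{pmatrix} 1 & 1 \\ 0 & 2 \end{pmatrix}, \qquad
\begin{pmatrix} 0 \\ 1 \end{pmatrix}.
\end{equation}
Here $x_{a^j} = (1,\, 2^j - 1)$ and $y_{a^j} = (2^j - 1,\, 2^j)^\top$. One run over
$\Z$ goes as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
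\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|cccc}
event & $S$ & $E$ & $X$ & $Y$ \\ \hline
start & $\{\eword\}$ & $\{\eword\}$ & $\Z(1,0)$ & $\Z(0,1)^\top$ \\
defect $a$ & $\{\eword,a\}$ & $\{\eword\}$ & $\Z^2$ & $\Z(0,1)^\top$ \\
counterexample $aaa$ & $\{\eword,a\}$ & $\{\eword,a,aa,aaa\}$ & $\Z^2$ & $\Z^2$
\end{tabular}
\end{center}
Neither span can grow any further. Without filling in the last table, we
therefore know that it has no defect and that the next proposal is correct. Over
$\N$ the situation is different: no $x_{a^j}$ lies in the span of the others, so
nothing stops $X$ from growing.

After the definitions in Section~\ref{sec:prelims}, we prove the two growth
claims in Section~\ref{sec:algo} and return to $\N$ in
Section~\ref{sec:naturals}. The main result is Theorem~\ref{thm:pids} in
Section~\ref{sec:pids}, and Section~\ref{sec:discussion} compares its proof with
earlier work.

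\section{Preliminaries}\label{sec:prelims}

Let $A$ be a finite alphabet and $R$ a unital semiring. Scalars act on row
vectors from the left and on column vectors from the right. A
\emph{subsemimodule} is a set of vectors that contains $0$ and is closed under
sums and scalar multiples. The \emph{span} of a set is the least subsemimodule
containing it.

\begin{definition}[WFA]
A \emph{WFA} over $R$ consists of a finite set $Q$ of states, a row vector
$\iota \in R^{1 \times Q}$, a matrix $M_a \in R^{Q \times Q}$ for each $a \in A$,
and a column vector $\eta \in R^{Q \times 1}$. For $w = a_1 \cdots a_k$ put
$M_w = M_{a_1} \cdots M_{a_k}$, with $M_\eword = I$. The WFA \emph{accepts} the
language $w \mapsto \iota M_w \eta$.
\end{definition}

We fix a target language $\lang \colon A^* \to R$ and a WFA $(\iota, M, \eta)$ with
$n \ge 1$ states that accepts it. The learner has no access to this WFA. Its
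\emph{forward} and \emph{backward vectors} are $x_u = \iota M_u$ and
$y_v = M_v \eta$, so that
\begin{equation}\label{eq:factor}
\lang(uv) = x_u y_v \qquad \text{for all } u, v \in A^*.
\end{equation}

\begin{definition}[Ascending chain condition]
We say that $R^n$ satisfies the \emph{ascending chain condition} if neither
$R^{1 \times n}$ nor $R^{n \times 1}$ has an infinite strictly increasing chain of
subsemimodules.
\end{definition}

\section{The Algorithm over a General Semiring}\label{sec:algo}

We recall the algorithm of~\cite{hkrs} in matrix notation. The learner may ask
the teacher for any value $\lang(w)$ (a \emph{membership query}). It may also
submit a WFA (an \emph{equivalence query}). The teacher approves the WFA if it
accepts $\lang$, and otherwise returns a \emph{counterexample}, which is any word
on which the WFA differs from $\lang$.

\begin{definition}[Tables and closedness]
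A \emph{table} is a pair $(S,E)$ of finite sets of words, both containing
$\eword$. A \emph{witness} for $t \in SA$ is a map $\alpha \colon S \to R$ with
\[
\lang(te) = \sum_{s \in S} \alpha(s)\, \lang(se) \qquad \text{for all } e \in E.
\]
A word $t \in SA$ without a witness is a \emph{defect}, and a table without
defects is \emph{closed}. A \emph{closedness strategy} $\cs$ computes, from
$(S,E)$ and $t \in SA$, a witness for $t$ if there is one and $\bot$ otherwise.
\end{definition}

\begin{definition}[Hypothesis]
Given a closed table and a witness for each word in $SA$, the \emph{hypothesis}
is the following WFA. Its states are the words in $S$. The initial weight is $1$
on $\eword$ and $0$ elsewhere, and the output of $s$ is $o(s) = \lang(s)$. Row $s$
of the transition matrix $\delta_a$ is the witness for $sa$. We write $\hyp(w)$
for the weight that the hypothesis gives to $w$.
\end{definition}

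\begin{algorithm}[H]
\caption{Weighted \LStar~\cite{hkrs}}\label{alg:main}
\begin{algorithmic}[1]
\State $S \gets \{\eword\}$; $E \gets \{\eword\}$
\Loop
  \While{some $t \in SA$ has $\cs_{(S,E)}(t) = \bot$}
    \State $S \gets S \cup \{t\}$ \label{line:row}
  \EndWhile
  \State submit the hypothesis given by the witnesses $\cs_{(S,E)}(t)$, $t \in SA$
  \If{the teacher approves} \Return the hypothesis \EndIf
  \State add all suffixes of the counterexample to $E$ \label{line:col}
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Termination of the Algorithm}

By the definition of a witness, a hypothesis satisfies the equations
\begin{equation}\label{eq:step}
\lang(sav) = \sum_{t \in S} \delta_a(s,t)\, \lang(tv)
\qquad \text{for all } s \in S,\ a \in A
\end{equation}
whenever $v \in E$. They may hold for other words $v$ as well.

\begin{lemma}[Suffixes]\label{lem:suffix}
If \eqref{eq:step} holds for every suffix $v$ of $w$, then $\hyp(w) = \lang(w)$.
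\end{lemma}
\begin{proof}
We show by induction on the suffix $v$ that $(\delta_v o)(s) = \lang(sv)$ for all
$s \in S$. For $v = \eword$ this is the definition of $o$. For a suffix $av$,
\[
(\delta_{av} o)(s) = \sum_{t \in S} \delta_a(s,t)\, (\delta_v o)(t)
= \sum_{t \in S} \delta_a(s,t)\, \lang(tv) = \lang(sav).
\]
Now take $v = w$ and $s = \eword$. \qed
\end{proof}

For a table $(S,E)$, put $X = \spn\{x_s \mid s \in S\}$ and
$Y = \spn\{y_e \mid e \in E\}$.

\begin{lemma}[Growth]\label{lem:growth}
\begin{enumerate}
\item[(a)] If $t$ is a defect, then $x_t \notin X$.
\item[(b)] If $w$ is a counterexample to a hypothesis for $(S,E)$, then
$y_v \notin Y$ for some suffix $v$ of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x_t = \sum_{s} \alpha(s)\, x_s$, then multiplying by each $y_e$ and using
\eqref{eq:factor} shows that $\alpha$ is a witness for $t$.

(b) By \eqref{eq:factor}, the equations \eqref{eq:step} read
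$x_{sa}\, y_v = \bigl(\sum_t \delta_a(s,t)\, x_t\bigr)\, y_v$. They are linear in
$y_v$ and hold for $v \in E$, so they hold whenever $y_v \in Y$. By
Lemma~\ref{lem:suffix}, they fail for some suffix $v$ of $w$. \qed
\end{proof}

\begin{theorem}[Termination from the chain condition]\label{thm:termination}
If $R^n$ satisfies the ascending chain condition, then Algorithm~\ref{alg:main}
terminates and returns a WFA accepting $\lang$, for every closedness strategy and
every choice of counterexamples.
\end{theorem}
\begin{proof}
The spans $X$ and $Y$ never shrink. By Lemma~\ref{lem:growth},
line~\ref{line:row} strictly enlarges $X$ and line~\ref{line:col} strictly
enlarges $Y$. Each line is therefore executed only finitely often, so the
algorithm returns. The WFA it returns has been approved by the teacher. \qed
\end{proof}

\begin{remark}
Although we do not need it, the abstract criterion of~\cite{hkrs} also follows
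from Lemma~\ref{lem:suffix}, which is valid for any language $\lang$. The
criterion makes two assumptions. First, the span of the functions $\lang(u\,-)$,
$u \in A^*$, has no infinite strictly increasing chain of subsemimodules. Second,
some bounded $\N$-valued measure on tables increases from $(S,E)$ to $(S,E')$
whenever $E \subseteq E'$ and two linear combinations of the rows in $S$ agree on
$E$ but not on $E'$.

Consider an infinite run. For a defect $t$, the function $\lang(t\,-)$ is outside
the span of the $\lang(s\,-)$ with $s \in S$, so $S$ is eventually constant. From
then on, consecutive tables $(S,E)$ and $(S,E')$ are closed, with transitions
$\delta$ and $\delta'$. By Lemma~\ref{lem:suffix}, $\delta$ violates
\eqref{eq:step} for some $s$, $a$ and $v \in E'$, whereas $\delta'$ does not. The
combinations $\delta_a(s,-)$ and $\delta'_a(s,-)$ thus agree on $E$ but not on
$E'$. The measure increases at every step, contradicting its boundedness.
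\end{remark}

\section{Failure over the Natural Numbers}\label{sec:naturals}

Theorem~\ref{thm:termination} does not hold without an assumption on $R$. The
following result is from~\cite{hkrs}. We include a short proof, which the next
section does not use.

\begin{theorem}[Divergence over $\N$]
Over $\N$, Algorithm~\ref{alg:main} does not terminate on the language
$\lang(a^j) = 2^j - 1$ of the WFA \eqref{eq:example}, for any closedness strategy.
\end{theorem}
\begin{proof}
Since $\lang(\eword) = 0$ and $\lang(a) = 1$, the first closed table has
$S = \{\eword, a\}$ and $E = \{\eword\}$. Its hypothesis must have weight $1$ from
state $\eword$ to state $a$, and weight $3$ on the loop at state $a$. No weight is
negative, so $\hyp(aaa) \ge 9 > \lang(aaa)$. The teacher returns a counterexample,
which is non-empty because $\hyp(\eword) = \lang(\eword)$. From then on
$\eword, a \in E$.

No such table is closed. Indeed, let $u$ be the longest word in $S$ and suppose
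that $\alpha$ is a witness for $ua$. Since $\lang(za) = 2\lang(z) + 1$ for every
word $z$, the equation for column $a$ minus twice the equation for column $\eword$
gives $\sum_s \alpha(s) = 1$. Hence $\lang(ua) = \lang(s)$ for some $s \in S$,
which is impossible as $2^j - 1$ is strictly increasing. \qed
\end{proof}

\section{Learning WFAs over PIDs}\label{sec:pids}

Two things remain to be supplied for a PID: the chain condition and a closedness
strategy. Both follow directly from the definition.

\begin{definition}[PID]
A \emph{PID} is a non-zero commutative ring $\PID$ without zero divisors in which
each ideal consists of the multiples of one element.
\end{definition}

As usual, $\PID$ is \emph{computable} if its elements are coded so that they can
be enumerated, equality is decidable, and the ring operations are computable. It
has \emph{effective factorisation} if an algorithm writes each non-zero element
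as a unit times a possibly empty product of irreducibles.

The first proposition is a textbook fact, which we prove for completeness.

\begin{proposition}[Chain condition for PIDs]\label{prop:acc}
For a PID $\PID$, the module $\PID^n$ satisfies the ascending chain condition.
\end{proposition}
\begin{proof}
Every submodule $N \subseteq \PID^n$ is finitely generated, by induction from the
trivial case $n = 0$. Indeed, the last coordinates of the elements of $N$ form an
ideal, generated by the last coordinate of some $z \in N$. So $N$ is generated by
$z$ together with $N \cap (\PID^{n-1} \times \{0\})$. In particular, the union of
an ascending chain has finitely many generators. They all lie in one member of
the chain, and the chain is constant from there on. \qed
\end{proof}

\begin{proposition}[Linear systems over PIDs]\label{prop:solve}
Let $\PID$ be a computable PID in which it is decidable whether an element is a
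unit. Then one can decide whether a finite system $B\alpha = b$ over $\PID$ has a
solution, and compute one if it does.
\end{proposition}
\begin{proof}
For any row vector $c$ there are a column $p$ and a row $q$ with
\[
c = (cp)\, q,
\]
because the ideal generated by the entries of $c$ has a generator, which is of
the form $cp$ and divides each entry. We can find $p$ and $q$ by enumeration. If
$c \ne 0$, then $\ker c = \im(I - pq)$. Indeed, $c(I - pq) = 0$. Conversely,
$cz = 0$ gives $(cp)(qz) = 0$ with $cp \ne 0$, so $qz = 0$ and $z = (I - pq)z$.

Start with $K = I$ and go through the rows $r$ of the matrix $(B \mid -b)$. If
$c = rK$ is non-zero, replace $K$ by $K(I - pq)$. Each step replaces $\im K$ by
$K(\ker rK) = \im K \cap \ker r$, so at the end $\im K = \ker(B \mid -b)$.

The system is solvable exactly when some vector in $\im K$ has last coordinate
$1$. Let $c = (cp)q$ be the last row of $K$. The last coordinates
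$cz = (cp)(qz)$ of the vectors $Kz$ are precisely the multiples of $cp$. So the
system is solvable if and only if $cp$ is a unit. In that case we find
$(cp)^{-1}$ by enumeration, and deleting the last coordinate of $(cp)^{-1}Kp$
gives a solution. \qed
\end{proof}

The main theorem of~\cite{hkrs} now follows.

\begin{theorem}[Learning over PIDs]\label{thm:pids}
Let $\PID$ be a computable PID with effective factorisation. For every language
accepted by a WFA over $\PID$, Algorithm~\ref{alg:main} can be instantiated with a
closedness strategy, and it terminates with a WFA over $\PID$ that accepts the
language.
\end{theorem}
\begin{proof}
A non-zero element is a unit exactly when its factorisation contains no
irreducible.\footnote{It makes no difference if the factorisation algorithm takes
only non-units as input. In a field every non-zero element is a unit. Otherwise,
fix an irreducible $\pi$; then $d \ne 0$ is a unit if and only if $\pi d$ has
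exactly one irreducible factor.}
The witnesses for $t \in SA$ are the solutions of a finite linear system whose
coefficients are given by membership queries. Proposition~\ref{prop:solve}
therefore provides a closedness strategy. The algorithm terminates with a correct
WFA by Proposition~\ref{prop:acc} and Theorem~\ref{thm:termination}. \qed
\end{proof}

Factorisation was used only to recognise units. Any solver for linear systems
must be able to do that, as the equation $d\alpha = 1$ shows.

We close with two further consequences of Lemma~\ref{lem:growth}. The first says
that the bound on equivalence queries known for fields~\cite{beimel} holds for
Algorithm~\ref{alg:main} over a PID.

\begin{corollary}[Equivalence queries]\label{cor:queries}
Over a PID, Algorithm~\ref{alg:main} asks at most $n$ equivalence queries when
the target is accepted by a WFA with $n \ge 1$ states.
\end{corollary}
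\begin{proof}
If $\lang = 0$, the first hypothesis is correct. Otherwise $y_\eword \ne 0$. A
hypothesis over $\PID$ is also a hypothesis over the field of fractions $F$.
Lemma~\ref{lem:growth}(b), applied with $R = F$, shows that each counterexample
raises the dimension of the $F$-span of $\{y_e \mid e \in E\}$. This dimension
starts at $1$ and is at most $n$, so there are at most $n - 1$ counterexamples.
\qed
\end{proof}

The second is due to Bertram, Luckhardt and Silva~\cite{bls}. For it we quote one
standard result: if $R_0$ is a finitely generated commutative ring, then $R_0^n$
satisfies the ascending chain condition~\cite[Cor.~7.7 and Prop.~6.5]{am}.

\begin{corollary}[Commutative rings]\label{cor:rings}
Given a closedness strategy, Algorithm~\ref{alg:main} terminates on every language
accepted by a WFA over a commutative ring $R$.
\end{corollary}
\begin{proof}
All $x_u$ and $y_v$ have entries in the subring $R_0$ generated by the finitely
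many weights of the target. A vector outside the $R$-span of a set is also
outside its $R_0$-span. By Lemma~\ref{lem:growth}, every update thus enlarges the
$R_0$-span of the $x_s$ or of the $y_e$, and this can happen only finitely often.
\qed
\end{proof}

\section{Discussion}\label{sec:discussion}

We have derived the learning theorem for PIDs from Lemmas~\ref{lem:suffix}
and~\ref{lem:growth} and two elementary propositions, with no appeal to outside
results. The saving comes from where progress is measured. In~\cite{hkrs} a
counterexample either creates a defect or separates two combinations of rows. In
the second case the old row module is a proper quotient of the new one, and rank
theory is needed to show that this cannot recur forever. The backward vectors, by
contrast, live in one fixed module, and \emph{every} counterexample enlarges their
span. There is then no case distinction and no quotient, and a single finiteness
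fact serves for both rows and columns.

The ingredients have a history. Forward and backward vectors go back to
Sch\"utzenberger~\cite{schutz}, and their spans are standard in learning over
fields~\cite{bv,beimel}. Adding all suffixes of a counterexample is due to Maler
and Pnueli~\cite{mp}. Lemma~\ref{lem:suffix} is a weighted form of the observation
of Rivest and Schapire~\cite{rs} that a counterexample has a suffix exposing a
wrong transition; see~\cite{hss} for a monadic version. Okudono et
al.~\cite{okudono} use a closedness condition on columns, in a modified
algorithm, to make hypotheses agree with the table. Computing a kernel one
equation at a time, as in Proposition~\ref{prop:solve}, is the usual method in
constructive algebra~\cite{mrr}.

Several works prove termination by chain conditions. Urbat and
Schr\"oder~\cite{us} use two ascending chains for a categorical learner, which
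differs from Algorithm~\ref{alg:main} in that it also enforces consistency.
Daviaud and Johnson~\cite{dj} weaken the assumptions of~\cite{hkrs} to a chain
condition on rows together with a weak progress measure. The closest work is that
of Bertram, Luckhardt and Silva~\cite{bls}, who prove termination over a class
that includes Noetherian semirings, commutative rings and bounded distributive
lattices. We claim no priority for the generality of
Theorem~\ref{thm:termination} or Corollary~\ref{cor:rings}. Only the abstract and
a short extract of~\cite{bls} were available to us, so we could not compare the
two proofs step by step, and theirs may overlap with Section~\ref{sec:algo}.

Our argument does not bound the number of rows or produce a minimal automaton,
and the enumeration in Proposition~\ref{prop:solve} makes no attempt at
efficiency. Buna-Marginean et al.~\cite{bcsw} learn minimal WFAs over $\Z$ and
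$\mathbb{Q}[x]$ in polynomial time with a different algorithm, which reduces the
problem to the field of fractions. Aristote et al.~\cite{agps} extend this
reduction to number rings. In view of Corollary~\ref{cor:queries}, a query bound
for Algorithm~\ref{alg:main} itself comes down to bounding how often $X$ can grow.

\begin{thebibliography}{99}

\bibitem{angluin}
Angluin, D.: Learning regular sets from queries and counterexamples.
Inf. Comput. 75(2), 87--106 (1987)

\bibitem{agps}
Aristote, Q., van Gool, S., Petri\c{s}an, D., Shirmohammadi, M.: Learning weighted
automata over number rings, concretely and categorically. In: LICS (2025).
arXiv:2504.16596

\bibitem{am}
Atiyah, M.F., Macdonald, I.G.: Introduction to Commutative Algebra.
Addison-Wesley (1969)

\bibitem{beimel}
Beimel, A., Bergadano, F., Bshouty, N.H., Kushilevitz, E., Varricchio, S.:
Learning functions represented as multiplicity automata.
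J. ACM 47(3), 506--530 (2000)

\bibitem{bv}
Bergadano, F., Varricchio, S.: Learning behaviors of automata from multiplicity
and equivalence queries. SIAM J. Comput. 25(6), 1268--1280 (1996)

\bibitem{bls}
Bertram, N., Luckhardt, D., Silva, A.: General semiring conditions for weighted
L* termination. arXiv:2610.41184 (2026)

\bibitem{bcsw}
Buna-Marginean, A., Cheval, V., Shirmohammadi, M., Worrell, J.: On learning
polynomial recursive programs. Proc. ACM Program. Lang. 8(POPL) (2024).
arXiv:2310.14725

\bibitem{dj}
Daviaud, L., Johnson, M.: Feasibility of learning weighted automata on a semiring.
Log. Methods Comput. Sci. 21(3), 15:1--15:36 (2025)

\bibitem{hkrs}
van Heerdt, G., Kupke, C., Rot, J., Silva, A.: Learning weighted automata over
principal ideal domains. In: FoSSaCS, pp. 602--621 (2020). arXiv:1911.04404

\bibitem{hss}
van Heerdt, G., Sammartino, M., Silva, A.: Optimizing automata learning via
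monads. arXiv:1704.08055 (2017)

\bibitem{mp}
Maler, O., Pnueli, A.: On the learnability of infinitary regular sets.
Inf. Comput. 118(2), 316--326 (1995)

\bibitem{mrr}
Mines, R., Richman, F., Ruitenburg, W.: A Course in Constructive Algebra.
Springer (1988)

\bibitem{okudono}
Okudono, T., Waga, M., Sekiyama, T., Hasuo, I.: Learning weighted finite automata
over the max-plus semiring and its termination. arXiv:2407.09775 (2024)

\bibitem{orzech}
Orzech, M.: Onto endomorphisms are isomorphisms.
Amer. Math. Monthly 78(4), 357--362 (1971)

\bibitem{rs}
Rivest, R.L., Schapire, R.E.: Inference of finite automata using homing sequences.
Inf. Comput. 103(2), 299--347 (1993)

\bibitem{schutz}
Sch\"utzenberger, M.P.: On the definition of a family of automata.
Inf. Control 4, 245--270 (1961)

\bibitem{us}
Urbat, H., Schr\"oder, L.: Automata learning: an algebraic approach.
In: LICS (2020). arXiv:1911.00874

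\bibitem{vaandrager}
Vaandrager, F.: Model learning. Commun. ACM 60(2), 86--95 (2017)

\end{thebibliography}

\end{document}
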